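\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{esint}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{Transport by sums of $BV$ and Osgood vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that bounded solutions of the transport equation are renormalized and unique when the vector field has bounded divergence and is the sum of a $BV$ field and a field satisfying an $L^1$ Osgood condition, with an arbitrary Osgood modulus. This contains both Ambrosio's theorem and the recent theorem of De Philippis and Franchi. Our criterion also gives sharp results in two other scales of spaces. For $1<p<\infty$ we characterize the $L^p$ moduli of continuity that imply uniqueness, and the answer is not Osgood's condition. In dimension at least three, we show that $B^1_{p,q}$ regularity implies uniqueness if and only if $(p,q)\neq(1,\infty)$.
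\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Given a vector field $b:[0,T]\times\T^d\to\R^d$, we study bounded distributional solutions of
\begin{equation}\label{tr}\tag{T}
\begin{cases}
\partial_t u+b\cdot\nabla u=0,\\
u(0,\cdot)=u_0.
\end{cases}
\end{equation}
Suppose for this discussion that $\diver b=0$. The Lipschitz hypothesis of the classical uniqueness theory has been weakened in two independent ways. One can lower the integrability of the gradient: uniqueness holds for $b\in L^1_tW^{1,1}_x$ by DiPerna and Lions~\cite{DL89}, and for $b\in L^1_tBV_x$ by Ambrosio~\cite{Amb04}. Or one can keep a uniform modulus of continuity $\omega$ and ask only for Osgood's condition
\begin{equation}\label{osgood}
\int_0^1\frac{ds}{\omega(s)}=+\infty,
\end{equation}
see~\cite{AB08}. The sharpness of~\eqref{osgood} among divergence-free fields was recently established in~\cite{CK26,LLT26}.

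Li and Luo~\cite{LL15} combined the two directions through the Haj\l asz-type inequality
\begin{equation}\label{haj}
|f(x)-f(y)|\le\omega(|x-y|)\bigl(g(x)+g(y)\bigr)\qquad\text{for a.e. }(x,y).
\end{equation}
Under this hypothesis on $b(t,\cdot)$ they constructed a unique regular Lagrangian flow, by the method of Crippa and De Lellis~\cite{CDL08}. Write $\|f\|_{\dot M^{\omega,p}}$ for the infimum of $\|g\|_{L^p(\T^d)}$ over all $g\ge0$ satisfying~\eqref{haj}. De Philippis and Franchi~\cite[Theorem~1.1]{DF26} proved uniqueness and renormalization for~\eqref{tr} when $b$ is bounded, divergence-free and in $L^1_t\dot M^{\omega,p}_x$, provided that $p>1$, that~\eqref{osgood} holds, and that
\begin{equation}\label{power}
\omega(\lambda s)\le C\lambda^\beta\omega(s)\qquad\text{for some }C,\beta>0\text{ and all }s,\lambda\in(0,1].
\end{equation}
Franchi and Johansson~\cite{FJ26} then showed that the DiPerna-Lions commutator can be unbounded in this class.

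The theorem of~\cite{DF26} does not contain Ambrosio's. Indeed, if $f$ jumps across a hyperplane, then $g$ in~\eqref{haj} has average at least $c/\omega(s)$ at distance about $s$ from it, and so $g$ is not integrable when~\eqref{osgood} holds.

\subsection{Main results}
We prove a theorem that contains both. By a \emph{modulus} we mean a concave nondecreasing function $\omega:[0,\infty)\to[0,\infty)$ which is positive on $(0,\infty)$. We allow $\omega(0)>0$.

\begin{defn}\label{def:wo}
A field $w\in L^1([0,T]\times\T^d;\R^d)$ is \emph{weakly Osgood} if for every $\varepsilon>0$ there is a modulus $\omega$ such that\footnote{Time integrals of seminorms may be read as upper integrals, so their measurability plays no role.}
\begin{equation}\label{wo}
\int_0^T\|w(t)\|_{\dot M^{\omega,1}}\,dt<\infty
\qquad\text{and}\qquad
\int_0^T\|w(t)\|_{\dot M^{\omega,1}}\,dt\le\varepsilon\int_0^1\frac{ds}{\omega(s)}.
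\end{equation}
\end{defn}

If $\omega$ satisfies~\eqref{osgood}, the second requirement is empty. Thus every integrable field in $L^1_t\dot M^{\omega,1}_x$ with an Osgood modulus is weakly Osgood.

\begin{thm}\label{thm:main}
Let $b=v+w$, where $v\in L^1([0,T];BV(\T^d;\R^d))$ and $w$ is weakly Osgood, and assume that $\diver b\in L^1([0,T]\times\T^d)$. Then every bounded solution $u$ of~\eqref{tr} is renormalized: for every $\beta\in C^1(\R)$, the function $\beta(u)$ is a solution with initial datum $\beta(u_0)$.

If moreover $(\diver b)^+\in L^1([0,T];L^\infty(\T^d))$, then~\eqref{tr} has exactly one bounded solution for each $u_0\in L^\infty(\T^d)$.
\end{thm}

For $w=0$ this is Ambrosio's theorem on the torus. For $v=0$ it extends~\cite[Theorem~1.1]{DF26} to the endpoint $p=1$ and to all Osgood moduli, without~\eqref{power}, boundedness or incompressibility. Uniqueness is not a linear property of $b$, so the statement for sums does not follow from these two cases. As far as we know, it is new even when $w$ is log-Lipschitz. Nothing is assumed about $\diver v$ and $\diver w$ separately.

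The freedom to let $\omega$ depend on $\varepsilon$ gives sharp results in spaces defined without a pointwise inequality. Consider first the usual $L^p$ modulus of continuity, that is, the Nikolskii seminorm
\[
\|f\|_{\dot N^{\omega,p}}:=\sup_{h\ne0}\frac{\|f(\cdot+h)-f\|_{L^p}}{\omega(|h|)}\le2\|f\|_{\dot M^{\omega,p}}.
\]

\begin{thm}\label{thm:nik}
Let $d\ge2$, $1<p<\infty$, $p'=p/(p-1)$, and let $\omega$ be a modulus. Consider the condition
\begin{equation}\label{posgood}
\int_0^{1/2}\left(\frac{s\log(1/s)}{\omega(s)}\right)^{p'}\frac{ds}{s\log(1/s)}=+\infty.
\end{equation}
\begin{enumerate}
\item[(i)] If~\eqref{posgood} holds, every integrable field $w$ with $\int_0^T\|w(t)\|_{\dot N^{\omega,p}}\,dt<\infty$ is weakly Osgood, and so Theorem~\ref{thm:main} applies to it.
\item[(ii)] If~\eqref{posgood} fails, there is a bounded divergence-free field $b\in L^\infty_t\dot N^{\omega,p}_x$ for which~\eqref{tr} has a nonzero bounded solution with $u_0=0$.
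\end{enumerate}
\end{thm}

Setting $p'=1$ in~\eqref{posgood} gives back~\eqref{osgood}. For finite $p$ the two conditions differ. If
\[
\omega(s)=s\log(1/s)\bigl(\log\log(1/s)\bigr)^\gamma\qquad\text{for small }s,
\]
then~\eqref{osgood} means $\gamma\le1$, whereas uniqueness holds in $L^1_t\dot N^{\omega,p}_x$ exactly when $\gamma\le1-1/p$. In particular, $\dot M^{\omega,p}$ cannot be replaced by $\dot N^{\omega,p}$ in the theorem of~\cite{DF26}.

In $L^1$ we have a sharp statement for the second differences $\Delta_h^2f:=f(\cdot+h)+f(\cdot-h)-2f$, taken in the space variable.

\begin{thm}\label{thm:zyg}
\leavevmode
\begin{enumerate}
\item[(i)] Every integrable field $w$ with $\|\Delta^2_hw\|_{L^1([0,T]\times\T^d)}=o(|h|)$ as $h\to0$ is weakly Osgood.
\item[(ii)] If $d\ge3$, there is a bounded, autonomous, divergence-free field $b$ with $\|\Delta_h^2b\|_{L^1}\le C|h|$ for which~\eqref{tr} has a nonzero bounded solution with $u_0=0$.
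\end{enumerate}
\end{thm}

Part (i) covers $L^1_tB^1_{p,q}$ whenever $q<\infty$. For $1<p<\infty$, the space $B^1_{p,\infty}$ embeds in $\dot N^{\omega,p}$ with the log-Lipschitz modulus, which satisfies~\eqref{posgood}; also $B^1_{\infty,\infty}\subset B^1_{2,\infty}$. Hence, for $d\ge3$ and $p,q\in[1,\infty]$, \emph{bounded solutions are unique for all divergence-free $b\in L^1_tB^1_{p,q}$ if and only if $(p,q)\ne(1,\infty)$.}

Finally, the estimate behind Theorem~\ref{thm:main} gives the endpoint $p=1$ of the regularity result~\cite[Theorem~1.2]{DF26}. Set
\[
[f]_\omega^2:=\sum_{\xi\in\Z^d\setminus\{0\}}|\widehat f(\xi)|^2\int_{1/(2|\xi|)}^1\frac{ds}{\omega(s)}.
\]
This seminorm is equivalent to the one called $B^{\omega,1/2}$ in~\cite{DF26}.

\begin{thm}\label{thm:reg}
Let $\omega$ be a modulus satisfying~\eqref{osgood}, and let $b\in L^1_t\dot M^{\omega,1}_x$ be integrable and divergence-free. Then the weakly continuous representative of the bounded solution of~\eqref{tr} satisfies, for all $t\in[0,T]$,
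\[
[u(t)]_\omega^2\le C(d)\left([u_0]_\omega^2+\|u_0\|_{L^\infty}^2\int_0^t\|b(r)\|_{\dot M^{\omega,1}}\,dr\right).
\]
\end{thm}

For $\omega(s)=s$, the space $\dot M^{\omega,1}$ is the Hardy-Sobolev space~\cite{KS08}, and an estimate of this kind is proved in~\cite[Appendix]{BCDJ26}.

Definition~\ref{def:wo} is modelled on the Lagrangian estimates of~\cite{CDL08,LL15}. Bounds of size $o(|\log\delta|)$ for the moduli $s+\delta$ go back to~\cite{Jab10,BC13}. Estimates of this type have been transferred to the PDE by optimal transport with concave costs~\cite{Sei17,CNSS17,CJMO19}. We expect that method to give another proof of uniqueness when $v=0$, but we do not know how to include a $BV$ part in it. Our results do not include the extensions of the theory to singular integrals of $BV$ fields~\cite{Ngu21}, to nearly incompressible fields~\cite{BB20}, or to unbounded solutions~\cite{Huy26}.

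\subsection{Ideas of the proof}
Let $P_s$ be the heat semigroup. As in~\cite{CET94}, the failure of the chain rule is governed by the flux
\[
\Pi_s=\nabla P_su\cdot\bigl(P_s(bu)-P_sb\,P_su\bigr)
\]
as $s\to0$. From~\cite{DF26} we take the idea of averaging the flux over the scales, with a weight determined by $\omega$. The use of the heat semigroup in this theory is due to Ambrosio and Trevisan~\cite{AT14}, and it was combined with square functions, for Sobolev fields, in~\cite{BCDJ26}. Our main estimate is
\begin{equation}\label{introflux}
\int_0^1\|\Pi_s\|_{L^1}\frac{ds}{\omega(s)}\le C\|u\|_{L^\infty}^2\|b\|_{\dot M^{\omega,1}},
\end{equation}
with $C$ independent of $\omega$. The operator $P_s$ acts at length $\sqrt s$, but $\omega$ is evaluated at the much smaller length $s$. Between these two lengths we treat $b$ as a Sobolev field with gradient $g\,\omega(s)/s$, and below length $s$ a crude bound is enough. This is why~\eqref{power} is not needed. The exponent $p=1$ is reached by using a Carleson measure in place of square functions.

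It matters that~\eqref{introflux} controls the absolute value of the flux, and that it holds for every anisotropic heat semigroup. For each such semigroup, the contribution of $w$ disappears along a sequence of scales. What remains is a local bound on the defect in the chain rule which involves only $Dv$. The defect does not depend on the semigroup, so we can optimize the anisotropy point by point, following Bouchut~\cite{Bou01} and Ambrosio~\cite{Amb04}.

The counterexamples descend from those of Aizenman~\cite{Aiz78} and Depauw~\cite{Dep03}. To reach~\eqref{posgood}, we run all stages of the mixing scheme of~\cite{ACM19} at once, on disjoint thin strips that sweep the torus. Simultaneous motion at many scales is also used in~\cite{CK26}. For Theorem~\ref{thm:zyg} we use alternating piecewise linear shears, in the spirit of~\cite{EL24}.

\section{Heat flow and preliminary estimates}

Functions on $\T^d=\R^d/\Z^d$ are identified with periodic functions on $\R^d$, and matrices carry the Frobenius norm. In this section, the constants hidden in $\lesssim$ depend only on $d$ and on the matrix $A$ fixed below. The only property of a modulus that we use here is
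\begin{equation}\label{concave}
\omega(\ell)\le\omega(s)\max\{1,\ell/s\}\qquad\text{for all }\ell,s>0.
\end{equation}

\subsection{Heat flow preliminaries}
Fix an invertible $d\times d$ matrix $A$, and set
\[
p_s(x):=\frac{e^{-|A^{-1}x|^2/4s}}{(4\pi s)^{d/2}|\det A|},\qquad f_s=P_sf:=p_s*f,\qquad\nabla_A:=A^{T}\nabla.
\]
Then $P_s$ is the symmetric semigroup generated by $\diver(AA^T\nabla)$. Fix also a function $u$ on $\T^d$ with $|u|\le1$. If $Z$ is a standard Gaussian vector, then $\nabla_Au_s(x)=(2s)^{-1/2}\,\mathbb E[Zu(x+\sqrt{2s}AZ)]$. Therefore
\begin{equation}\label{grad}
|\nabla_Au_s|\le s^{-1/2},
\end{equation}
with no dependence on $A$.

For $f\in L^1(\T^d)$, scalar or vector valued, define
\[
\tau_s(f):=P_s(fu)-f_su_s=\int_{\R^d}p_s(h)\bigl(f(\cdot-h)-f\bigr)\bigl(u(\cdot-h)-u_s\bigr)\,dh.
\]
The second expression gives
\begin{equation}\label{crude}
\|\tau_s(f)\|_{L^1}\le2\int_{\R^d}p_s(h)\|f(\cdot-h)-f\|_{L^1}\,dh.
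\end{equation}
For scalar $f$ we have $\frac d{dr}P_{s-r}(f_ru_r)=-2P_{s-r}(\nabla_Af_r\cdot\nabla_Au_r)$. Integrating in $r$ yields the standard identity
\begin{equation}\label{identity}
\tau_s(f)=P_{s-\sigma}\tau_\sigma(f)+2\int_\sigma^sP_{s-r}(\nabla_Af_r\cdot\nabla_Au_r)\,dr,\qquad0<\sigma<s.
\end{equation}
Take $f=u$. Since $0\le\tau_\sigma(u)\le1$ for all $\sigma$, we get the pointwise bound
\begin{equation}\label{variance}
\int_0^LP_{L-r}\bigl(|\nabla_Au_r|^2\bigr)\,dr\le\frac12\qquad\text{for all }L>0.
\end{equation}

Now let $f$ be a vector field, write $(Df)_{ij}=\partial_jf^i$, and let $0<s<1$. We have $\nabla u_s\cdot\tau_s(f)=\nabla_Au_s\cdot A^{-1}\tau_s(f)$. Applying~\eqref{identity} to each component with $\sigma=s^2$, and using~\eqref{grad}, we obtain
\begin{equation}\label{pointflux}
\begin{aligned}
|\nabla u_s\cdot\tau_s(f)|\le{}&s^{-1/2}P_{s-s^2}|A^{-1}\tau_{s^2}(f)|\\
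&+2|\nabla_Au_s|\int_{s^2}^sP_{s-r}\bigl(|A^{-1}(P_rDf)A|\,|\nabla_Au_r|\bigr)\,dr.
\end{aligned}
\end{equation}
To describe the integral of the right-hand side, set
\begin{equation}\label{H}
H_{r,s}:=|\nabla_Au_r|\,P_{s-r}|\nabla_Au_s|,\qquad\text{so that}\qquad0\le H_{r,s}\le(rs)^{-1/2}.
\end{equation}
For a scalar or matrix valued distribution $\Lambda$, and for $f$ as above, define
\[
\cF_s(\Lambda):=\int_{s^2}^s\int_{\T^d}H_{r,s}\,|P_r\Lambda|\,dx\,dr,
\qquad
\cR_s(f):=s^{-1/2}\|\tau_{s^2}(f)\|_{L^1}.
\]
By~\eqref{pointflux} and the symmetry of $P_{s-r}$,
\begin{equation}\label{L1flux}
\|\nabla u_s\cdot\tau_s(f)\|_{L^1}\lesssim\cF_s(Df)+\cR_s(f).
\end{equation}

\subsection{Classical results}
Let $M$ be the uncentered maximal operator over closed cubes of $\R^d$ with sides parallel to the axes. It is bounded on $L^p(\T^d)$ for $p>1$, and every smooth periodic $f$ satisfies
\begin{equation}\label{lusin}
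|f(x)-f(y)|\le C(d)|x-y|\bigl(M|Df|(x)+M|Df|(y)\bigr);
\end{equation}
see~\cite{Ste93,Haj96}. We use two deeper results. The first is Alberti's rank-one theorem.

\begin{thm}[\cite{Alb93}]\label{thm:alberti}
Let $f\in BV(\T^d;\R^d)$. The density of $Df$ with respect to $|Df|$ has rank one almost everywhere with respect to the singular part of $|Df|$.
\end{thm}

The second is needed only for Theorem~\ref{thm:nik}(ii). It is the pinching construction of Alberti, Crippa and Mazzucato, in the form recorded in~\cite[Section~2.3]{FJ26}.

\begin{thm}[{\cite[Section~5]{ACM19}}]\label{thm:acm}
Let $Q=(0,1)^2$. There are a bounded divergence-free field $U:[0,1]\times\R^2\to\R^2$, vanishing outside $Q$, and sets $F(t)\subset Q$ with the following properties. For every $p\in(1,\infty)$ we have $U\in L^\infty([0,1];W^{1,p}(\R^2))$. The function $\mathbf 1_{F(t)}$ belongs to $C([0,1];L^1)$ and solves the transport equation with field $U$. The set $F(0)$ is the disc of radius $1/4$ concentric with $Q$, and $F(1)$ is the union of the four discs of radius $1/8$ concentric with the dyadic children of $Q$.
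\end{thm}

\subsection{The weighted flux estimate}
In this subsection $\omega$ is any modulus, and $f,g\in L^1(\T^d)$ satisfy~\eqref{haj}. We set
\[
q:=\frac{2d}{2d+1},\qquad G:=\bigl(M(g^q)\bigr)^{1/q}.
\]
Since $1/q>1$, the maximal theorem gives $\|G\|_{L^1}\lesssim\|g\|_{L^1}$.

The first lemma is a truncated form of Haj\l asz's Poincar\'e inequality with exponent below one~\cite{Haj03}. For a cube $R\subset\R^d$, write $\osc(R):=\inf_c\fint_R|f-c|$.

\begin{lem}\label{lem:osc}
If $s>0$ and $R$ is a cube of side $\ell\ge s$, then
\[
\osc(R)\lesssim\frac{\omega(s)}s\left[\ell\left(\fint_Rg^q\right)^{1/q}+s\fint_Rg\right].
\]
\end{lem}

\begin{proof}
Put $a=\omega(s)/s$, and let $J\ge0$ be the integer with $s\le2^{-J}\ell<2s$. For $0\le j\le J$, let $\mathcal S_j$ be the partition of $R$ into $2^{jd}$ equal cubes. For $S\in\mathcal S_j$ set $\gamma_S=(\fint_Sg^q)^{1/q}$.

The set $S\cap\{g\le\gamma_S\}$ has positive measure. It therefore contains a point $y$ for which~\eqref{haj} holds for a.e.\ $x$. With $c_S:=f(y)$, inequality~\eqref{concave} gives
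\begin{equation}\label{cS}
|f(x)-c_S|\le\sqrt d\,a\,2^{-j}\ell\,\bigl(g(x)+\gamma_S\bigr)\qquad\text{for a.e. }x\in S.
\end{equation}
Let $S'\in\mathcal S_{j+1}$ be contained in $S$. We evaluate~\eqref{cS}, for both $S$ and $S'$, at a point of $S'$ where $g\le\gamma_{S'}\le2^{d/q}\gamma_S$. This gives $|c_{S'}-c_S|\lesssim a2^{-j}\ell\gamma_S$. For $S\in\mathcal S_J$, we average~\eqref{cS} and use $\gamma_S\le\fint_Sg$ to get $\fint_S|f-c_S|\lesssim as\fint_Sg$. Telescoping,
\[
\fint_R|f-c_R|\lesssim as\fint_Rg+a\ell\sum_{j<J}2^{-j}2^{-jd}\sum_{S\in\mathcal S_j}\gamma_S.
\]
As $q<1$, we have $\sum_{S\in\mathcal S_j}\gamma_S\le(\sum_{S\in\mathcal S_j}\gamma_S^q)^{1/q}=2^{jd/q}\gamma_R$. Since $d/q=d+\frac12$, the $j$-th term of the sum is at most $2^{-j/2}\gamma_R$.
\end{proof}

For $0<r\le1$, let $Q_r(x)$ be the dyadic cube containing $x$ whose side lies in $[\sqrt r,2\sqrt r)$, and set $G^r(x):=\inf_{Q_r(x)}G$.

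\begin{lem}\label{lem:gradient}
There are functions $g^r\ge0$ with $\|g^r\|_{L^1}\le2\|g\|_{L^1}$ such that
\[
|P_rDf|\lesssim\frac{\omega(s)}s\left(G^r+\frac s{\sqrt r}\,g^r\right)\qquad\text{whenever }0<s\le\sqrt r\le1.
\]
\end{lem}

\begin{proof}
For $j\ge0$, let $R_j$ be the cube centered at $x$ with side $2^{j+2}\sqrt r$, and let $c=\fint_{R_0}f$. Then $\fint_{R_j}|f-c|\le(1+2^{jd})\osc(R_j)$. The kernel $\nabla p_r$ has zero integral, and $|\nabla p_r(h)|\lesssim r^{-(d+1)/2}(1+|h|/\sqrt r)^{-2d-2}$. Hence
\[
|P_rDf(x)|\le\int_{\R^d}|\nabla p_r(x-y)|\,|f(y)-c|\,dy\lesssim r^{-1/2}\sum_{j\ge0}4^{-j}\osc(R_j).
\]
Each $R_j$ contains $Q_r(x)$, so $(\fint_{R_j}g^q)^{1/q}\le G^r(x)$. The claim follows from Lemma~\ref{lem:osc}, with $g^r(x):=\sum_j4^{-j}\fint_{R_j}g$.
\end{proof}

The next lemma is a variant of the Carleson measure estimate for bounded functions and of Carleson's embedding theorem; compare~\cite[Chapters~II and~IV]{Ste93}.

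\begin{lem}\label{lem:carleson}
Let $h_r:=\int_r^1H_{r,s}\,\frac{ds}s$. Then
\[
\int_0^1\int_{\T^d}h_r\,G^r\,dx\,dr\lesssim\|G\|_{L^1}.
\]
\end{lem}

\begin{proof}
We first show that every dyadic cube $Q$ of side $\ell\le1$ satisfies
\begin{equation}\label{carleson}
\int_0^{\ell^2}\int_Qh_r\,dx\,dr\lesssim|Q|.
\end{equation}
By~\eqref{H}, the range $s>\ell^2$ contributes at most $|Q|\int_0^{\ell^2}r^{-1/2}dr\int_{\ell^2}^\infty s^{-3/2}ds=4|Q|$.

Suppose that $r<s\le\ell^2$. By the inequalities of Young and Jensen,
\[
H_{r,s}\le\sqrt{r/s}\,|\nabla_Au_r|^2+\sqrt{s/r}\,P_{s-r}\bigl(|\nabla_Au_s|^2\bigr).
\]
Let $x_Q$ be the center of $Q$ and let $L=3\ell^2$. For $\theta\in[\ell^2,L]$ we have $p_\theta(x_Q-\cdot)\gtrsim|Q|^{-1}$ on $Q$, so $\int_Q\psi\lesssim|Q|P_\theta\psi(x_Q)$ for every $\psi\ge0$. We use this with $\theta=L-r$ for the first term and with $\theta=L-2s+r$ for the second. The result is
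\[
\int_QH_{r,s}\,dx\lesssim|Q|\left(\sqrt{r/s}\,e(r)+\sqrt{s/r}\,e(s)\right),
\qquad e(r):=P_{L-r}\bigl(|\nabla_Au_r|^2\bigr)(x_Q).
\]
Now $\int_r^\infty\sqrt{r/s}\,\frac{ds}s=2$ and $\frac1s\int_0^s\sqrt{s/r}\,dr=2$. So this range contributes $\lesssim|Q|\int_0^Le(r)\,dr$, and~\eqref{carleson} follows from~\eqref{variance}.

Given $\lambda>0$, consider the maximal dyadic cubes $Q\subset[0,1)^d$ with $\inf_QG>\lambda$. They are disjoint and contained in $\{G>\lambda\}$. The sets $(0,\ell(Q)^2]\times Q$ cover $\{(r,x):G^r(x)>\lambda\}$. Thus~\eqref{carleson} gives
\[
\iint_{\{G^r(x)>\lambda\}}h_r\,dx\,dr\lesssim|\{G>\lambda\}|,
\]
and we conclude by integrating in $\lambda$.
\end{proof}

Together with~\eqref{L1flux}, the following proposition proves~\eqref{introflux}.

\begin{prop}\label{prop:flux}
For every modulus $\omega$ and every $f\in L^1(\T^d;\R^d)$,
\[
\int_0^1\bigl(\cF_s(Df)+\cR_s(f)\bigr)\frac{ds}{\omega(s)}\le C(d,A)\,\|f\|_{\dot M^{\omega,1}}.
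\]
\end{prop}

\begin{proof}
Let $g\in L^1$ satisfy~\eqref{haj}. By~\eqref{crude} and~\eqref{concave},
\[
\|\tau_{s^2}(f)\|_{L^1}\le4\|g\|_{L^1}\int_{\R^d}p_{s^2}(h)\,\omega(|h|)\,dh\lesssim\omega(s)\|g\|_{L^1}.
\]
Hence $\cR_s(f)/\omega(s)\lesssim s^{-1/2}\|g\|_{L^1}$, which is integrable on $(0,1)$. Next, Lemma~\ref{lem:gradient} and~\eqref{H} give
\[
\int_0^1\cF_s(Df)\frac{ds}{\omega(s)}
\lesssim\int_0^1\int_{\T^d}h_r\,G^r\,dx\,dr+\|g\|_{L^1}\int_0^1s^{-1/2}\int_{s^2}^s\frac{dr}r\,ds.
\]
The first term is $\lesssim\|G\|_{L^1}\lesssim\|g\|_{L^1}$ by Lemma~\ref{lem:carleson}. The second equals $4\|g\|_{L^1}$. It remains to take the infimum over $g$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main}--\ref{thm:reg}}

We first make the notion of solution precise.

\begin{defn}
Let $b$ and $\diver b$ be integrable on $[0,T]\times\T^d$. A bounded function $u$ solves~\eqref{tr} if, for all $\phi\in C_c^\infty([0,T)\times\T^d)$,
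\[
\int_0^T\int_{\T^d}u\,(\partial_t\phi+b\cdot\nabla\phi+\phi\diver b)\,dx\,dt+\int_{\T^d}u_0\,\phi(0,\cdot)\,dx=0.
\]
\end{defn}

For $t<0$ we extend all vector fields by zero and $u$ by $u_0$. The definition then says that $\partial_tu+\diver(bu)=u\diver b$ in the sense of distributions on $\Omega:=(-1,T)\times\T^d$.

The following computation is used for both Theorem~\ref{thm:main} and Theorem~\ref{thm:reg}. By linearity we may assume that $|u|\le1$, and we apply Section~2 at each fixed time. Applying $P_s$ to the equation gives
\begin{equation}\label{mollified}
\partial_tu_s+b_s\cdot\nabla u_s=-\diver\tau_s(b)+\tau_s(\diver b).
\end{equation}
In particular $u_s\in W^{1,1}(\Omega)$. For $\beta\in C^2(\R)$, the chain rule yields
\begin{align*}
&\partial_t\beta(u_s)+\diver\bigl(b_s\beta(u_s)\bigr)-\beta(u_s)\diver b_s\\
&\qquad=\beta''(u_s)\nabla u_s\cdot\tau_s(b)-\diver\bigl(\beta'(u_s)\tau_s(b)\bigr)+\beta'(u_s)\tau_s(\diver b).
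\end{align*}
By~\eqref{crude}, both $\tau_s(b)$ and $\tau_s(\diver b)$ tend to zero in $L^1(\Omega)$. Therefore
\begin{equation}\label{defect}
\cD:=\partial_t\beta(u)+\diver\bigl(b\beta(u)\bigr)-\beta(u)\diver b=\lim_{s\to0}\beta''(u_s)\nabla u_s\cdot\tau_s(b)
\end{equation}
in the sense of distributions on $\Omega$. The defect $\cD$ does not depend on $A$.

\subsection{Proof of Theorem~\ref{thm:main}}
We show that $\cD=0$. The matrix $A$ is fixed in Steps 1--3. We write $\overline\cF_s$ and $\overline\cR_s$ for the time integrals of $\cF_s$ and $\cR_s$.

\medskip\noindent\emph{Step 1: choice of the scales.}
Let $\Theta(s):=\overline\cF_s(Dw)+\overline\cR_s(w)$. We claim that $\liminf_{s\to0}\Theta(s)=0$. Otherwise $\Theta\ge c>0$ on some interval $(0,s_0)$ with $s_0<1$. Given $\varepsilon>0$, take $\omega$ as in~\eqref{wo}. Since $1/\omega$ is nonincreasing, Proposition~\ref{prop:flux} gives
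\[
cs_0\int_0^1\frac{ds}{\omega(s)}\le\int_0^{s_0}\Theta(s)\frac{ds}{\omega(s)}\le C(d,A)\int_0^T\|w(t)\|_{\dot M^{\omega,1}}\,dt.
\]
The right-hand side is finite, hence so is the left. Then~\eqref{wo} gives $cs_0\le C(d,A)\varepsilon$, which is false for small $\varepsilon$.

Fix $s_i\to0$ with $\Theta(s_i)\to0$. By~\eqref{crude} we have $\overline\cR_s(v)\lesssim\sqrt s\,|Dv|(\Omega)$. Hence
\begin{equation}\label{Rb}
\overline\cR_{s_i}(b)\to0.
\end{equation}

\medskip\noindent\emph{Step 2: the negligible part of $Db$.}
Call $\Lambda$ \emph{negligible} if $\overline\cF_{s_i}(\Lambda)\to0$. This property is preserved by linear combinations and can be checked entry by entry. By Step 1, $Dw$ and $\diver w$ are negligible.

All the measures on $\Omega$ considered below have the form $\Lambda_t\otimes dt$, and $P_r$ acts on $\Lambda_t$. For such a measure,~\eqref{H} gives
\begin{equation}\label{TV}
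\overline\cF_s(\Lambda)\le2|\Lambda|(\Omega).
\end{equation}
We need two further observations.

(a) Lebesgue measure is negligible. Indeed, by~\eqref{grad},
\[
\overline\cF_s(1)\le2\sqrt s\,\|\nabla_Au_s\|_{L^1(\Omega)}\le2\sqrt s\int_{\R^d}|\nabla_Ap_s(h)|\,\|u(\cdot-h)-u\|_{L^1(\Omega)}\,dh,
\]
and this tends to zero by the continuity of translations in $L^1$.

(b) If a finite scalar measure $\Lambda$ is negligible and $\varphi\in L^1(|\Lambda|)$, then $\varphi\Lambda$ is negligible. By~\eqref{TV} and density, we may assume that $\varphi\in C_c^\infty(\Omega)$. In that case
\[
\|P_r(\varphi\Lambda)-\varphi P_r\Lambda\|_{L^1(\Omega)}\lesssim\sqrt r\,\|\nabla\varphi\|_{L^\infty}|\Lambda|(\Omega).
\]
By~\eqref{H}, it follows that $\overline\cF_s(\varphi\Lambda)\le\|\varphi\|_{L^\infty}\overline\cF_s(\Lambda)+O(\sqrt s)$.

By (a) and (b), every function in $L^1(\Omega)$ is negligible. Hence so is the measure $\diver v=\diver b-\diver w$. Write $Dv=\Xi\,|Dv|$, with $\Xi$ Borel and $|\Xi|=1$. Let $\Sigma_0\subset\Omega$ be a Lebesgue null Borel set that carries the singular part of $Dv$, and set
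\[
\Sigma:=\Sigma_0\cap\{\tr\Xi=0\},\qquad\nu:=\mathbf 1_\Sigma|Dv|.
\]
Outside $\Sigma_0$, the measure $Dv$ is an integrable function. On $\Sigma_0\setminus\Sigma$ it equals $(\Xi/\tr\Xi)\diver v$, so this part is negligible by (b). We conclude that
\begin{equation}\label{negl}
\overline\cF_{s_i}(Db-\Xi\nu)\to0.
\end{equation}

\medskip\noindent\emph{Step 3: a local bound on the defect.}
Let $\phi\in C_c^\infty(\Omega)$ and $\nu_A:=|A^{-1}\Xi A|\,\nu$. We use~\eqref{pointflux} with $f=b$, and split $Db=(Db-\Xi\nu)+\Xi\nu$. We have $|A^{-1}P_r(\Xi\nu)A|\le P_r\nu_A$. So, by~\eqref{grad}, the contribution of $\Xi\nu$ to~\eqref{pointflux} is at most
\[
2\int_0^s(rs)^{-1/2}P_{s-r}P_r\nu_A\,dr=4P_s\nu_A.
\]
Multiplying by $|\phi|$ and integrating, we find
\[
\int_\Omega|\phi|\,|\nabla u_s\cdot\tau_s(b)|\le C(d,A)\|\phi\|_{L^\infty}\bigl(\overline\cR_s(b)+\overline\cF_s(Db-\Xi\nu)\bigr)+4\int_\Omega P_s|\phi|\,d\nu_A.
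\]
Let $s=s_i\to0$, and note that $P_s|\phi|\to|\phi|$ uniformly. By~\eqref{defect},~\eqref{Rb} and~\eqref{negl},
\begin{equation}\label{localbound}
|\langle\cD,\phi\rangle|\le K\int_\Omega|\phi|\,|A^{-1}\Xi A|\,d\nu,\qquad K:=4\max_{[-1,1]}|\beta''|.
\end{equation}

\medskip\noindent\emph{Step 4: optimization in $A$.}
The sequence $s_i$ depends on $A$, but $\cD$, $\Xi$, $\nu$ and $K$ do not. So~\eqref{localbound} holds for every invertible $A$. It follows that $\cD=m\nu$ for a bounded function $m$, and that $|m|\le K|A^{-1}\Xi A|$ holds $\nu$-a.e.\ for each $A$. Using a countable dense set of matrices, we get
\[
|m|\le K\inf_A|A^{-1}\Xi A|\qquad\nu\text{-a.e.}
\]
For a.e.\ $t$, the slice of $\Sigma$ at time $t$ is Lebesgue null, and $\Xi(t,\cdot)$ is the density of $Dv(t)$ with respect to $|Dv(t)|$. By Theorem~\ref{thm:alberti}, at $\nu$-a.e.\ point we can write $\Xi=\eta\zeta^T$ with unit vectors $\eta,\zeta$. Moreover $\eta\cdot\zeta=\tr\Xi=0$. The choice $A=I+\lambda\eta\eta^T$ gives $A^{-1}\Xi A=\Xi/(1+\lambda)$, so the infimum is zero. Hence $\cD=0$.

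Since $\beta(u)=\beta(u_0)$ for $t<0$, this says that $\beta(u)$ solves~\eqref{tr} with datum $\beta(u_0)$. The case $\beta\in C^1$ follows by uniform approximation.

\medskip\noindent\emph{Step 5: existence and uniqueness.}
Mollify $b$ in space and solve by characteristics. The solutions are bounded by $\|u_0\|_{L^\infty}$. The mollified fields and their divergences converge in $L^1$, so any weak-$*$ limit solves~\eqref{tr} and obeys the same bound.

If $u$ is a bounded solution with $u_0=0$, then so is $u^2$. Thus, for a.e.\ $t$,
\[
\|u(t)\|_{L^2}^2\le\int_0^t\|(\diver b(r))^+\|_{L^\infty}\|u(r)\|_{L^2}^2\,dr,
\]
and $u=0$ by Gronwall's lemma.\qed

\subsection{Proof of Theorem~\ref{thm:nik}}
Constants may now depend on $p$. For $i\ge0$ set
\[
\delta_i:=2^{-2^i},\qquad\alpha_i:=\frac{\omega(\delta_i)}{\delta_i},\qquad c_i:=\frac{2^i}{\alpha_i}.
\]
The interval $[\delta_{i+1},\delta_i]$ has mass $\log2$ for the measure $ds/(s\log(1/s))$. On it we have $\alpha_i\le\omega(s)/s\le\alpha_{i+1}$, and hence $c_{i+1}\lesssim s\log(1/s)/\omega(s)\lesssim c_i$. So~\eqref{posgood} is equivalent to $\sum_ic_i^{p'}=\infty$.

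\begin{proof}[Proof of (i)]
Let $f$ be integrable with $\|f\|_{\dot N^{\omega,p}}\le1$, and let $f^i$ be a standard mollification of $f$ at length $\delta_i$. Then $\|f-f^i\|_{L^p}\le\delta_i\alpha_i$ and $\|Df^i\|_{L^p}\lesssim\alpha_i$. By~\eqref{lusin}, the function $g_i:=C(d)M|Df^i|+|f-f^i|/\delta_i$ satisfies
\[
|f(x)-f(y)|\le(|x-y|+\delta_i)\bigl(g_i(x)+g_i(y)\bigr),\qquad\|g_i\|_{L^p}\lesssim\alpha_i.
\]
For $n\ge1$, define
\[
\kappa_i:=\frac{c_i^{p'-1}}{\alpha_i},\qquad\omega_n(s):=\min_{1\le i\le n}\frac{s+\delta_i}{\kappa_i},\qquad Z_n:=\sum_{i=1}^nc_i^{p'}.
\]
Then $\omega_n$ is a modulus that does not depend on $f$, and~\eqref{haj} holds with $\omega_n$ and $g=\max_{1\le i\le n}\kappa_ig_i$. Since $(p'-1)p=p'$,
\[
\|f\|_{\dot M^{\omega_n,1}}\le\|g\|_{L^p}\le\Bigl(\sum_{i=1}^n\kappa_i^p\|g_i\|_{L^p}^p\Bigr)^{1/p}\lesssim Z_n^{1/p}.
\]
By homogeneity, $\|w(t)\|_{\dot M^{\omega_n,1}}\lesssim Z_n^{1/p}\|w(t)\|_{\dot N^{\omega,p}}$. On the other hand,
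\[
\int_0^1\frac{ds}{\omega_n(s)}\ge\sum_{i=1}^n\kappa_i\int_{\delta_i}^{\delta_{i-1}}\frac{ds}{2s}=\frac{\log2}4\,Z_n.
\]
As $Z_n\to\infty$ and $p>1$, condition~\eqref{wo} holds with $\omega_n$ for large $n$.
\end{proof}

\begin{proof}[Proof of (ii)]
It suffices to treat $d=2$, since we can add variables on which nothing depends. Constants in this proof may depend on $\omega$.

We first choose the duration of each stage. Put $m_i:=\sum_{j\ge0}2^{-|i-j|}c_j^{p'}$. Then $\sum_im_i<\infty$, $m_i\ge c_i^{p'}$ and $m_i/2\le m_{i+1}\le2m_i$. Define $\mu_k:=2^{-i}m_i$ for $2^i\le k<2^{i+1}$. The sequence $(\mu_k)_{k\ge1}$ is summable, and
\begin{equation}\label{mu1}
\left(\frac n{2k}\right)^2\mu_n\le\mu_k\le\mu_n\qquad\text{for }k\ge n.
\end{equation}
Moreover, if $2^i\le n<2^{i+1}$, then
\begin{equation}\label{mu2}
n^{1/p}\mu_n^{-1/p'}\le\frac{2^{i+1}}{c_i}=2\alpha_i\le2^{n+1}\omega(2^{-n}).
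\end{equation}

We now define the field. Let $t_k:=\sum_{1\le j<k}\mu_j$. A dyadic square $S\subset[0,1)^2$ of side $2^{-k}$, $k\ge1$, with lower left corner $z=(z_1,z_2)$, is called \emph{active} during the time interval $z_1+[t_k,t_{k+1})$. With $U$ from Theorem~\ref{thm:acm}, set
\[
b_k(t,x):=\frac{2^{-k}}{\mu_k}\,U\left(\frac{t-z_1-t_k}{\mu_k},\,2^k(x-z)\right)
\]
on the active squares of side $2^{-k}$, and $b_k:=0$ elsewhere in $\R\times\T^2$. By~\eqref{mu1}, the series $b:=\sum_kb_k$ converges uniformly. So $b$ is bounded and divergence-free. It vanishes for $t\notin[0,T_0]$, where $T_0:=1+\sum_k\mu_k$.

The value of $z_1$ does not decrease when we pass from a square to one of its children. Hence a square becomes active only after its parent has stopped. In particular, at each time the active squares are pairwise disjoint. Those of side $2^{-k}$ have $z_1$ in an interval of length $\mu_k$, so their total area is at most $\mu_k+2^{-k}\lesssim\mu_k$. Therefore, for a.e.\ $t$,
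\[
\|Db_k(t)\|_{L^p}+2^k\|b_k(t)\|_{L^p}\lesssim\mu_k^{-1/p'}.
\]
By periodicity, it is enough to consider increments with $2^{-n}\le|h|<2^{1-n}$ for some $n\ge1$. Using disjointness, then~\eqref{mu1}, and then~\eqref{mu2}, we get
\begin{align*}
\|b(t,\cdot+h)-b(t,\cdot)\|_{L^p}
&\lesssim2^{-n}\Bigl(\sum_{k\le n}\mu_k^{-p/p'}\Bigr)^{1/p}+\sum_{k>n}2^{-k}\mu_k^{-1/p'}\\
&\lesssim2^{-n}n^{1/p}\mu_n^{-1/p'}\lesssim\omega(|h|).
\end{align*}
Thus $b\in L^\infty_t\dot N^{\omega,p}_x$.

It remains to construct the solution. Let $E_k$ be the union of the discs of radius $2^{-k-2}$ concentric with the dyadic squares of side $2^{-k}$. Start from $\mathbf 1_{E_1}$, and use the rescaled solution of Theorem~\ref{thm:acm} in each square of side at least $2^{-N}$ while that square is active. This is consistent: when a square becomes active, its ancestors have stopped and its descendants have not started, so it contains exactly its own disc. We obtain a solution $\rho^N$ for the field $\sum_{k\le N}b_k$, equal to $\mathbf 1_{E_1}$ for $t<0$ and to $\mathbf 1_{E_{N+1}}$ for $t>T_0$.

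A weak-$*$ limit $\rho$ of $\rho^N$ is a solution for $b$ on $\R\times\T^2$. It equals $\mathbf 1_{E_1}$ for $t<0$ and the constant $\pi/16$ for $t>T_0$. Now reverse time and map $[-1,T_0]$ affinely onto $[0,T]$, which multiplies the field by a constant. Then $\rho-\pi/16$ becomes a nonzero bounded solution with zero initial datum.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:zyg}}
Here the moduli $s+2^{-n}$ are enough for the positive part.

\begin{proof}[Proof of (i)]
Let $\rho\ge0$ be a smooth even mollifier supported in the unit ball, and let $\rho_k=2^{kd}\rho(2^k\cdot)$. Since $w*\rho_k-w=\frac12\int\Delta_h^2w\,\rho_k(h)\,dh$, this function has norm $o(2^{-k})$ in $L^1([0,T]\times\T^d)$. The same is then true of $e_k$ and of $w-w^k$, where
\[
e_k:=w*(\rho_k-\rho_{k-1}),\qquad w^k:=w*\rho_k*\rho_k.
\]
We decompose
\[
w=w^0+\sum_{k=1}^ne_k*(\rho_k+\rho_{k-1})+(w-w^n).
\]
The kernel $\rho_k+\rho_{k-1}$ is supported in the ball of radius $2^{1-k}$ and has Lipschitz constant at most $C2^{k(d+1)}$. Hence $w(t)$ satisfies~\eqref{haj} with the modulus $s+2^{-n}$ and with
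\[
g(t,x)=C\|w(t)\|_{L^1}+C\sum_{k=1}^n2^k\fint_{B(x,2^{1-k})}|e_k(t,y)|\,dy+2^n|w-w^n|(t,x).
\]
We have $\|g\|_{L^1([0,T]\times\T^d)}=o(n)$, while $\int_0^1(s+2^{-n})^{-1}ds\ge n\log2$. This proves~\eqref{wo}.
\end{proof}

\begin{proof}[Proof of (ii)]
It suffices to treat $d=3$ and $T=1/4$. We use coordinates $(y,\sigma)\in\T^2\times[0,1)$.

For $k\ge1$, let $f_k(z):=9\operatorname{dist}(z,2^{1-k}\Z)$. This function has slope $\pm9$ between consecutive points of $2^{-k}\Z$. Set $V_k(y):=(f_k(y_2),0)$ for odd $k$, and $V_k(y):=(0,f_k(y_1))$ for even $k$. Fix $\eta\in C_c^\infty(0,1)$ with integral one, and define
\[
\sigma_k:=\tfrac12-2^{-k-2},\qquad\eta_k(\sigma):=2^{k+2}\eta\bigl(2^{k+2}(\sigma-\sigma_{k-1})\bigr),\qquad V(\sigma,y):=\sum_{k\ge1}\eta_k(\sigma)V_k(y).
\]
The functions $\eta_k$ are supported in the disjoint intervals $(\sigma_{k-1},\sigma_k)$. So the field $b:=-(V,1)$ is bounded and divergence-free on $\T^3$. We have $\|\eta_kV_k\|_{L^1}\lesssim2^{-k}$, and the Hessian of $\eta_kV_k$ is a measure of mass $\lesssim2^k$. Hence
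\[
\|\Delta_h^2b\|_{L^1}\lesssim\sum_{k\ge1}\min\{2^{-k},2^k|h|^2\}\lesssim|h|.
\]

For $\sigma<1/2$, let $\theta$ be the solution, given by characteristics, of
\begin{equation}\label{planar}
\partial_\sigma\theta+V\cdot\nabla_y\theta=0
\end{equation}
that equals $\operatorname{sign}\sin(2\pi y_1)$ for $\sigma\le\sigma_0$. Then $|\theta|=1$ almost everywhere. The functions $\theta_k:=\theta(\sigma_k,\cdot)$ satisfy $\theta_k(y)=\theta_{k-1}(y-V_k(y))$.

Call a vector \emph{$k$-admissible} if it has the form $(1,a)$ for even $k$, or $(a,1)$ for odd $k$, with $|a|\le1$. We claim that, for every $k$-admissible $e$, every $y$ and every bounded interval $I$,
\begin{equation}\label{lines}
\left|\int_I\theta_k(y+ze)\,dz\right|\le\tfrac14(1-2^{-k})|I|+\tfrac12\,4^{-k}.
\end{equation}
This is clear for $k=0$. For $k\ge1$, split $I$ into at most $2^k|I|+2$ intervals $I'$ on which $z\mapsto y+ze-V_k(y+ze)$ is affine. On each of them the derivative of this map is $\kappa e'$, where $e'$ is $(k-1)$-admissible and $|\kappa|=|a\pm9|\ge8$. By induction and a change of variables, the integral over $I'$ is at most
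\[
\tfrac14(1-2^{1-k})|I'|+\tfrac14\,4^{-k}
\]
in absolute value. Summing over $I'$ gives~\eqref{lines}.

Pass to a subsequence along which $\theta_k$ converges weakly-$*$ to some $\bar\theta$. By~\eqref{lines} with $a=0$, the average of $\bar\theta$ on any rectangle with sides parallel to the axes is at most $1/4$ in absolute value. Hence $|\bar\theta|\le1/4$.

Let $W_k$ be the solution on $\R\times\T^2$ of~\eqref{planar}, with $V$ replaced by the Lipschitz field $\sum_{j\le k}\eta_jV_j$, that equals $\theta_k-\bar\theta$ for $\sigma\ge\sigma_k$. Then $|W_k-\theta|\le1/4$ for $\sigma\le\sigma_k$. The truncated fields converge to $V$ in $L^1$. So a weak-$*$ limit $W$ of $W_k$, along a further subsequence, solves~\eqref{planar} on $\R\times\T^2$ and satisfies
\[
W=0\quad\text{for }\sigma>\tfrac12,\qquad|W|\ge\tfrac34\quad\text{for }\sigma<\tfrac12.
\]
Finally, set $u(t,y,\sigma):=(\sigma+t-\frac12)^+\,W(\sigma,y)$ for $0\le t\le\frac14$. This function is supported in $\frac14\le\sigma\le\frac12$, so it can be regarded as a function on $[0,\frac14]\times\T^3$. Both factors are transported by $b$, and the first is Lipschitz. Hence $u$ is a nonzero bounded solution of~\eqref{tr} with $u_0=0$.
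\end{proof}

\subsection{Proof of Theorem~\ref{thm:reg}}
Take $A=I$ and normalize $\|u_0\|_{L^\infty}=1$. Theorem~\ref{thm:main} and its proof give $|u|\le1$ and $\|u(t)\|_{L^2}=\|u_0\|_{L^2}$ for a.e.\ $t$. By weak continuity, $\|u(t)\|_{L^2}\le\|u_0\|_{L^2}$ for all $t$.

Set $E_s(f):=\|f\|_{L^2}^2-\|P_sf\|_{L^2}^2$. Multiplying~\eqref{mollified} by $u_s$ and integrating, we get
\[
E_s(u(t))\le E_s(u_0)+2\int_0^t\|\nabla u_s\cdot\tau_s(b)\|_{L^1}\,dr.
\]
We integrate this against $ds/\omega(s)$ on $(0,1)$. By~\eqref{L1flux} and Proposition~\ref{prop:flux}, the last term contributes at most $C(d)\int_0^t\|b(r)\|_{\dot M^{\omega,1}}\,dr$. By Parseval's identity, it remains to check that for $\xi\ne0$ and $\delta=1/(2|\xi|)$ the quantities
\[
m:=\int_0^1\bigl(1-e^{-8\pi^2s|\xi|^2}\bigr)\frac{ds}{\omega(s)}
\qquad\text{and}\qquad
\Gamma:=\int_\delta^1\frac{ds}{\omega(s)}
\]
are comparable, with absolute constants.

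The interval $(\delta,1)$ contributes between $\Gamma/2$ and $\Gamma$ to $m$. The interval $(\delta^2,\delta)$ contributes at most $\Gamma$, because $\omega(\delta s)\ge\delta\omega(s)$. On $(0,\delta^2)$ we use $s/\omega(s)\le1/\omega(1)$, which bounds the contribution by $2\pi^2/\omega(1)\le4\pi^2\Gamma$.\qed

\end{document}
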